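\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}

\title{Tight bounds for fault-tolerant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is fault-tolerant for a target graph $H$ if it still contains $H$ after
some of its vertices fail. The cost of making an arbitrary graph fault-tolerant
was studied in the early 1990s, for both adversarial and random faults. For $k$
adversarial faults and targets of maximum degree $d$, Ajtai, Alon, Bruck, Cypher,
Ho, Naor and Szemer\'edi showed that $k$ spare vertices and maximum degree $O(kd)$
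suffice in a wide range of the parameters, and that degree $\Omega(d\sqrt k)$ can
be necessary. We close this gap for all $k\le d$ and all large targets by proving
a lower bound of $\Omega(kd)$. For random faults of constant probability,
Fraigniaud, Kenyon and Pelc showed that $O(m\log^2 n)$ edges suffice for every
target with $n$ vertices and $m$ edges. We prove that this is optimal. More
precisely, for every $d\ge\log n\log\log n$, the worst-case overhead in the number
of edges for targets of maximum degree $d$ is $\Theta(\log n\log d)$. Both lower
bounds follow from a structural result which describes all embeddings of a random
graph into an arbitrary sparse host at once.
\end{abstract}

\section{Introduction}

In 1976, Hayes~\cite{hayes} proposed the following model of fault tolerance. A
network is a graph whose vertices are processors, and we wish to run a computation
designed for a given \emph{target} graph $H$. Since processors may fail, we build a
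larger \emph{host} graph $G$, in such a way that the healthy vertices of $G$ still
contain a copy of $H$. The basic question is how much more expensive than $H$ the
host has to be.

For some targets the answer is that fault tolerance costs only a constant factor.
Solving a problem of Rosenberg, Alon and Chung~\cite{alonchung} constructed
bounded-degree graphs of linear size which contain an $n$-vertex path after any
fixed proportion of their vertices is removed, and Friedman and
Pippenger~\cite{fp} proved a similar result for bounded-degree trees. Efficient
hosts are also known for meshes, for example by the work of Tamaki~\cite{tamaki}.
These constructions rely heavily on the shape of the target. In this paper we are
concerned with general targets, for which the problem has been studied in two
standard models.

In the first model the faults are chosen by an adversary. We say that $G$ is
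\emph{$k$-fault-tolerant} for $H$ if it contains $H$ after the removal of any set
of at most $k$ vertices. Let $f(n,k,d)$ be the least integer such that every
$n$-vertex graph of maximum degree at most $d$ has a $k$-fault-tolerant host with
$n+k$ vertices and maximum degree at most $f(n,k,d)$. In 1992, Ajtai, Alon, Bruck,
Cypher, Ho, Naor and Szemer\'edi~\cite{ajtai} proved an upper bound of $O(kd)$ for
a wide range of values of $n$, $k$ and $d$, and showed that some graphs require
degree $\Omega(d\sqrt k)$. As far as we know, the gap of $\sqrt k$ between these
bounds has not been narrowed since. Our first result shows that the upper bound is
the correct one whenever $k\le d$, even if linearly many spare vertices are allowed.

\begin{thm}\label{thm:worst}
Let $k\ge1$, $d\ge2$ and $n>d^{100}$.
\begin{itemize}
\item There is an $n$-vertex graph $H$ of maximum degree at most $d$ such that
every $k$-fault-tolerant graph $G$ for $H$ satisfies
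$v(G)\Delta(G)=\Omega(nd\min\{k,d\})$.
\item If $k\le d$, then $f(n,k,d)=\Theta(kd)$.
\end{itemize}
\end{thm}

If the target has no isolated vertices, then every vertex of a $k$-fault-tolerant
host on $n+k$ vertices has degree greater than $k$. Hence for $n>d^{100}$ and every
$k$ we obtain $f(n,k,d)=\Omega(d\min\{k,d\}+k)$. This is never weaker than
$\Omega(d\sqrt k)$, and it is of larger order unless $k$ is bounded or of order
$d^2$. We do not determine the order of $f$ when $d$ and $k/d$ are both unbounded.

In the second model every vertex of $G$ fails independently with a fixed
probability $p\in(0,1)$. We write $G_p$ for the subgraph induced by the healthy
vertices. Fraigniaud, Kenyon and Pelc~\cite{fkp} showed in 1993 that every graph
$H$ with $n$ vertices and $m$ edges has a host $G$ with $O(n)$ vertices and
$O(m\log^2n)$ edges such that $G_p$ contains $H$ with high probability. Yamada,
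Nomura and Ueno~\cite{ynu} reduced the number of edges to $O(m\log n)$ for Cayley
graphs, de Bruijn graphs, shuffle-exchange graphs and graphs of bounded treewidth.
This raises the question whether the second logarithm is ever needed. We show that
it is, and that it comes from the degrees of the target.

\begin{thm}\label{thm:random}
Fix $p\in(0,1)$, let $n$ be large and let $2\le d\le n$.
\begin{itemize}
\item For every graph $H$ with $n$ vertices, $m$ edges and maximum degree at most
$d$, there is a graph $G$ with $O(n)$ vertices and $O(m\log n\log d)$ edges such
that $G_p$ contains $H$ with probability $1-o(1)$.
\item If $n>d^{100}$, then there is a graph $H$ with $n$ vertices, $m=\Theta(dn)$
edges and maximum degree at most $d$ with the following property. Every graph $G$
for which $G_p$ contains $H$ with probability at least $1/2$ has
$\Omega(m\min\{d,\log n\log d\})$ edges.
\end{itemize}
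\end{thm}

Taking $d$ to be a small power of $n$, we see that the bound of Fraigniaud, Kenyon
and Pelc is optimal up to a constant factor. More generally, for all
$\log n\log\log n\le d\le n$, the worst-case value of the overhead $e(G)/e(H)$ over
targets of maximum degree at most $d$ is $\Theta(\log n\log d)$. For smaller $d$ our
two bounds do not match. However, the first of them shows that $O(m\log n)$ edges
suffice for \emph{every} bounded-degree target.

Both lower bounds are consequences of a more general result,
Lemma~\ref{lem:structure}. Roughly speaking, it says the following. If $H$ is a
random graph of degree $d$ and $G$ has at most $t\cdot e(H)$ edges, with $t$ a
small fraction of $d$, then almost every vertex of $H$ has a list of $O(t)$
positions in $G$ which all embeddings of $H$ must respect. The number of violations
in any one embedding is controlled by the number of vertices of very large degree
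in $G$. The idea of showing by counting that some vertex of a suitably random
target has few possible images goes back to the work of R\"odl and
Szemer\'edi~\cite{rs} on size-Ramsey numbers, see also Tikhomirov~\cite{tikhomirov}.
The main property of random graphs that we use is related to their robust
asymmetry~\cite{er,ksv}. The new ingredient is a closure process which controls all
embeddings simultaneously and loses only a constant factor.

\medskip
\textbf{Organization.}
Section~\ref{sec:structure} contains the structural result on embeddings of random
graphs. In Section~\ref{sec:main} we apply it to random faults, give the
constructions for the upper bounds, and deduce Theorems~\ref{thm:worst}
and~\ref{thm:random}. Two probabilistic estimates are proved in
Appendix~\ref{sec:appendix}.

\medskip
\textbf{Notation.}
We write $v(G)$, $e(G)$ and $\Delta(G)$ for the number of vertices, the number of
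edges and the maximum degree of $G$. An \emph{embedding} of $H$ into $G$ is an
injective map $V(H)\to V(G)$ which sends edges to edges. Logarithms are natural.
Implicit constants may depend on $p$, but on nothing else. Throughout the paper we
fix
\[
\delta=10^{-6}\qquad\text{and}\qquad\eps=10^{-9}.
\]
A \emph{list assignment} $L$ gives every vertex $u\in V(H)$ a finite, possibly
empty, set $L(u)$. The \emph{load} of an element $x$ is the number of lists
containing it. Two distinct pairs of vertices of $H$ \emph{clash} if they can be
written as $uv$ and $u'v'$ with $L(u)\cap L(u')\ne\varnothing$ and
$L(v)\cap L(v')\neq\varnothing$. The two pairs are allowed to share a vertex.

\section{Structural results}\label{sec:structure}

We begin by listing the properties of random graphs on which our argument rests.
The third one is the most important. It says that no matter how we give the
vertices short lists of moderate load, few edges can be made to overlap.

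\begin{defn}\label{def:generic}
Let $d\ge1/\eps$ and $n\ge d^{100}$ be integers. An $n$-vertex graph $H$ is
\emph{$d$-generic} if the following hold.
\begin{enumerate}
\item[(H1)] Every vertex has degree $d-1$ or $d$.
\item[(H2)] Every set $S$ of at most $\delta n$ vertices spans at most $d|S|/100$
edges.
\item[(H3)] For every integer $1\le\tau\le d$ and every list assignment with lists
of size at most $\tau$ and loads at most $n^{1/10}$, there is a set $E_0$ of at
most $2\tau n$ edges of $H$ such that no two edges of $H$ outside $E_0$ clash.
\end{enumerate}
\end{defn}

A union of $d$ random perfect matchings has these properties. The verification is
a union bound, which we give in the appendix.

\begin{lem}\label{lem:generic}
For every integer $d\ge1/\eps$ and every even $n\ge d^{100}$ there is a $d$-generic
graph on $n$ vertices.
\end{lem}

The main result of this section is the following. Note that the host is arbitrary,
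and in particular may be tailored to $H$.

\begin{lem}\label{lem:structure}
Let $H$ be a $d$-generic graph on $n$ vertices, let $1\le t\le\eps d$ be an
integer, and let $G$ be a graph with $e(G)\le\eps tdn$. Let $Z$ be the set of
vertices of $G$ of degree greater than $n^{1/25}$. Then there are a set
$W\subseteq V(H)$ with $|W|\ge(1-\delta)n$ and lists $L(u)\subseteq V(G)$, for
$u\in V(H)$, such that
\begin{enumerate}
\item[(i)] all lists have size at most $2t$ and all loads are at most $n^{1/25}$;
\item[(ii)] for every embedding $\phi$ of $H$ into $G$, at most $2|Z|$ vertices
$u\in W$ satisfy $\phi(u)\notin L(u)$.
\end{enumerate}
\end{lem}

Some dependence on $Z$ is unavoidable, since a spare vertex joined to all other
vertices can replace any vertex of $H$. When $Z$ is empty the lemma has the
following immediate consequence.

\begin{cor}\label{cor:worst}
Let $H$ be a $d$-generic graph on $n$ vertices, let $k\ge2$, and put
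$t=\min\{\lfloor k/2\rfloor,\lfloor\eps d\rfloor\}$. If $G$ is $k$-fault-tolerant
for $H$ and $\Delta(G)\le n^{1/25}$, then $e(G)>\eps tdn$.
\end{cor}

\begin{proof}
Otherwise Lemma~\ref{lem:structure} applies with $Z=\varnothing$. For any $u\in W$,
every copy of $H$ in $G$ meets the set $L(u)$, which has at most $2t\le k$ elements.
\end{proof}

For the rest of the section we fix $H$, $t$, $G$ and $Z$ as in
Lemma~\ref{lem:structure}. We first record how (H3) will be used. Given lists
$L(u)\subseteq V(G)$ and an edge $uv$ of $H$, let $E_L(uv)$ be the set of edges of
$G$ with one end in $L(u)$ and the other in $L(v)$, and let
\[
w_L(uv)=\bigl|\{(x,y)\in L(u)\times L(v):xy\in E(G)\}\bigr|.
\]

\begin{lem}\label{lem:count}
Suppose that no two edges of $H$ outside $E_0$ clash with respect to $L$. Then the
sets $E_L(e)$ with $e\in E(H)\setminus E_0$ are pairwise disjoint, and
\[
\sum_{e\in E(H)\setminus E_0}w_L(e)\le2e(G).
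\]
\end{lem}

\begin{proof}
If $xy\in E_L(e)\cap E_L(e')$ for distinct edges $e,e'$, then we can write $e=uv$
and $e'=u'v'$ with $x\in L(u)\cap L(u')$ and $y\in L(v)\cap L(v')$, so $e$ and $e'$
clash. This gives the first assertion. The second follows since
$w_L(e)\le2|E_L(e)|$.
\end{proof}

The lists in Lemma~\ref{lem:structure} are built in two stages. The first stage
captures most of every embedding.

\begin{lem}\label{lem:base}
There are lists $L_0(u)\subseteq V(G)$, with sizes and loads at most $t$, such that
for every embedding $\phi$ of $H$ into $G$, fewer than $\delta n$ vertices $u$
satisfy $\phi(u)\notin L_0(u)$.
\end{lem}

\begin{proof}
For as long as possible, but at most $t$ times, choose an embedding $\phi_i$ such
that
\begin{equation}\label{eq:new}
\phi_i(u)\notin\{\phi_1(u),\dots,\phi_{i-1}(u)\}
\end{equation}
for at least $\delta n$ vertices $u$. Let $L_0(u)$ be the set of images of $u$ under
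the chosen embeddings. The lists have size at most $t$, and the loads are at most
$t$ because embeddings are injective. If fewer than $t$ embeddings were chosen, we
are done.

Suppose that $t$ embeddings were chosen, and let $E_0$ be given by (H3) for $L_0$,
so that $|E_0|\le2tn\le2\eps dn$. By (H1), for each $i$ at least
$\delta n(d-1)/2-2\eps dn\ge\delta dn/4$ edges $uv\notin E_0$ have an end $u$
satisfying~\eqref{eq:new}. For such an edge, the pair $(\phi_i(u),\phi_i(v))$ is
counted by $w_{L_0}(uv)$ and differs from $(\phi_j(u),\phi_j(v))$ for all $j<i$.
Lemma~\ref{lem:count} therefore gives $2e(G)\ge\delta tdn/4$, contradicting
$e(G)\le\eps tdn$.
\end{proof}

The exceptional vertices in Lemma~\ref{lem:base} depend on the embedding, so we do
not yet know of any vertex with few images. In the second stage we enlarge the
lists to account for local modifications. Given lists $L$, we say that a vertex
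$x\in V(G)\setminus Z$ \emph{fits} $u\in V(H)$ if $N_G(x)\cap L(v)\ne\varnothing$
for at least $d/2$ neighbours $v$ of $u$. This property is preserved when the lists
are enlarged.

\begin{lem}\label{lem:closure}
There are lists $L(u)\supseteq L_0(u)$ satisfying
Lemma~\ref{lem:structure}\,(i) and a set $A\subseteq V(H)$ with $|A|\le80\eps n$,
such that for every $u\notin A$ the list $L(u)$ contains all vertices which fit $u$.
\end{lem}

\begin{proof}
Let $D=\lfloor n^{1/25}\rfloor$. Then $D\ge t$, and the vertices outside $Z$ have
degree at most $D$. Starting from $L=L_0$, repeat the following step while
possible. Choose a vertex $u$ whose list has received fewer than $t$ additions, and
a vertex $x\notin L(u)$ which fits $u$ and has load less than $D$, and add $x$ to
$L(u)$. The final lists have size at most $2t$ and loads at most $D$.

Let $A_1$ be the set of vertices whose lists received $t$ additions. Let $Y$ be the
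set of vertices in $V(G)\setminus Z$ of load exactly $D$, and let $A_2$ be the set
of $u\in V(H)$ such that some vertex of $Y$ fits $u$. Since the process has stopped,
$A=A_1\cup A_2$ has the required property, and it remains to bound its size.

We start with $A_1$. Let $E_0$ be given by (H3) for $L$, so that $|E_0|\le4tn$. At
most $32tn/d\le32\eps n$ vertices are incident with more than $d/4$ edges of $E_0$.
If $u\in A_1$ is not among them, then each of the $t$ vertices added to $L(u)$ has a
neighbour in $L(v)$ for at least $d/4$ edges $uv\notin E_0$. Hence
\[
\sum_{v:\,uv\in E(H)\setminus E_0}w_L(uv)\ge td/4 .
\]
By Lemma~\ref{lem:count}, the sum of the left-hand side over all $u\in V(H)$ is at
most $4e(G)\le4\eps tdn$. So there are at most $16\eps n$ such vertices $u$, and
$|A_1|\le48\eps n$.

We turn to $A_2$. We have $D|Y|\le\sum_u|L(u)|\le2tn$, so at most $2tn$ edges of
$G$ meet $Y$. For each $u\in A_2$ choose $x_u\in Y$ which fits $u$, and let
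$L'(u)=L(u)\cup\{x_u\}$. For all other $u$ let $L'(u)=L(u)$. A vertex $x\in Y$ has
at most $D$ neighbours in $G$, each of these lies in at most $D$ lists $L(v)$, and
each such $v$ has at most $d$ neighbours in $H$. Thus $x$ fits at most $D^2d$
vertices with respect to $L$. It follows that the loads of $L'$ are at most
$D+D^2d\le2n^{0.09}\le n^{1/10}$. Its lists have size at most $3t\le d$, so (H3)
gives a set $E_0'$ of at most $6tn$ edges for $L'$.

Every $u\in A_2$ is incident with at least $d/2$ edges $e$ for which $E_{L'}(e)$
contains an edge of $G$ meeting $Y$. So $H$ has at least $|A_2|d/4$ edges with this
property. By Lemma~\ref{lem:count}, at most $2tn$ of them lie outside $E_0'$.
Therefore $|A_2|d/4\le8tn$, which gives $|A_2|\le32\eps n$.
\end{proof}

The sparseness of small subgraphs of $H$ now forces every embedding to follow these
lists.

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
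Let $L$ and $A$ be given by Lemma~\ref{lem:closure}. Starting from $B=A$, repeatedly
add to $B$ a vertex which has at least $d/10$ neighbours in $B$. If $A$ is empty,
nothing is added. Otherwise fewer than $|A|$ vertices are added, since after $|A|$
steps we would have a set of $2|A|\le\delta n$ vertices spanning at least $d|A|/10$
edges, contrary to (H2). Hence the final set satisfies $|B|\le160\eps n\le\delta n$.
Put $W=V(H)\setminus B$, and note that every vertex of $W$ has fewer than $d/10$
neighbours in $B$.

Let $\phi$ be an embedding of $H$ into $G$, and let
$U=\{u\in W:\phi(u)\notin L(u)\}$. By Lemma~\ref{lem:base} we have $|U|<\delta n$.
Consider $u\in U$ with $\phi(u)\notin Z$. As $u\notin A$, the vertex $\phi(u)$ does
not fit $u$. On the other hand, every neighbour $v\in W\setminus U$ of $u$ satisfies
$\phi(v)\in N_G(\phi(u))\cap L(v)$. So $u$ has fewer than $d/2$ neighbours in
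$W\setminus U$, and consequently at least $d-1-d/10-d/2\ge d/3$ neighbours in $U$.
Since $\phi$ is injective, this applies to all but at most $|Z|$ vertices of $U$.
By (H2),
\[
(|U|-|Z|)\,\frac d3\le2e(H[U])\le\frac{d|U|}{50},
\]
and therefore $|U|\le2|Z|$.
\end{proof}

\section{Proof of main results}\label{sec:main}

We first state a tool needed for our construction in the random model. We then
reduce the two theorems to three lemmas, which are proved in the remaining
subsections.

\subsection{Lipschitz percolation}

Given a graph $Q$, a \emph{site} is a pair $(U,j)$, where $U\in V(Q)$ and $j\ge0$ is
an integer called its \emph{level}. Dirr, Dondl, Grimmett, Holroyd and
Scheutzow~\cite{lipschitz} showed that if $Q$ is an integer lattice and sites are
closed independently with small probability, then there is a Lipschitz function
whose graph consists of open sites. We need a version for finite graphs which also
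bounds the number of vertices at each level. The proof follows their path-counting
argument and is given in the appendix.

\begin{lem}\label{lem:lipschitz}
Let $R\ge2$, let $Q$ be a graph with $\nu$ vertices and $\Delta(Q)\le R$, and let
every site be closed independently with probability $q=(8R)^{-6}$, and open
otherwise. With probability $1-O(\nu^{-1/5})$ there is a function
$h:V(Q)\to\mathbb Z_{\ge0}$ such that
\begin{enumerate}
\item[(i)] the site $(U,h(U))$ is open for every $U\in V(Q)$;
\item[(ii)] $|h(U)-h(U')|\le1$ for every edge $UU'$ of $Q$;
\item[(iii)] $|\{U:h(U)\ge j\}|\le2\nu q^{j/3}$ for every $j\ge0$.
\end{enumerate}
\end{lem}

\subsection{Key lemmas and proofs of Theorems~\ref{thm:worst} and~\ref{thm:random}}

The first two lemmas give the lower and the upper bound for random faults.

\begin{lem}\label{lem:randomlower}
For every $p\in(0,1)$ there is $\beta>0$ such that the following holds. Let $H$ be a
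$d$-generic graph on $n$ vertices, let $t$ be an integer with
$1\le t\le\min\{\eps d,\beta\log n\log d\}$, and let $G$ be a graph with
$e(G)\le\eps tdn$. Then $G_p$ contains $H$ with probability at most $n^{-0.9}$.
\end{lem}

\begin{lem}\label{lem:randomupper}
Let $p\in(0,1)$ and $2\le d\le n$, and let $H$ be an $n$-vertex graph with
$\Delta(H)\le d$. There is a graph $G$ with $O(n)$ vertices and
$O(e(H)\log n\log d)$ edges such that $G_p$ contains $H$ with probability
$1-O((\log n/n)^{1/5})$.
\end{lem}

The third lemma is the upper bound for adversarial faults. The bound $O(kd)$ is due
to Ajtai et al.~\cite{ajtai}. We include a short proof in the range that we need,
to keep the paper self-contained.

\begin{lem}\label{lem:worstupper}
If $n\ge k^6$, then $f(n,k,d)\le48kd$.
\end{lem}

In both of the following proofs, if $n$ is odd then we apply
Lemma~\ref{lem:generic} with $n-1\ge d^{100}$ and add an isolated vertex. This
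affects only the implicit constants, so for the lower bounds we assume that $n$ is
even.

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
If $k=1$ or $d<1/\eps$, then $\min\{k,d\}$ is bounded, and the first part holds for
any $H$ with $\Delta(H)=d$. Otherwise let $H$ be $d$-generic and let $G$ be
$k$-fault-tolerant for $H$. If $\Delta(G)>n^{1/25}$, then $v(G)\Delta(G)\ge nd^2$.
If not, Corollary~\ref{cor:worst} gives
$v(G)\Delta(G)\ge2e(G)=\Omega(nd\min\{k,d\})$. This proves the first part.

For $k\le d$ we have $n+k\le2n$ and $n\ge k^6$, so the second part follows from the
first and Lemma~\ref{lem:worstupper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The first part follows from Lemma~\ref{lem:randomupper}. For $d<1/\eps$ the second
part holds with $H$ a path, since $e(G)\ge e(H)$. For $d\ge1/\eps$, let $H$ be
$d$-generic and apply Lemma~\ref{lem:randomlower} with
$t=\lfloor\min\{\eps d,\beta\log n\log d\}\rfloor$, which is positive for large $n$.
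We conclude that $e(G)>\eps tdn=\Omega(m\min\{d,\log n\log d\})$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:randomlower}}

The two logarithms have different sources. A typical vertex $u$ of $H$ needs about
$\log n$ usable positions, or else all of them fail with probability at least a
small negative power of $n$. In turn, a position of $u$ is rarely usable unless it
is adjacent to about $\log d$ positions of many of the neighbours of $u$.
Lemma~\ref{lem:structure} lets us speak of positions before the faults are chosen,
and (H3) ensures that the host edges required in this way are essentially distinct.

\begin{proof}[Proof of Lemma~\ref{lem:randomlower}]
Put
\[
\beta=\frac1{1600\log^2(1/p)}\qquad\text{and}\qquad b=\frac{\log d}{2\log(1/p)},
\]
so that $p^b=d^{-1/2}$ and $p^{4t/b}\ge n^{-1/200}$. Let $Z$, $W$ and $L$ be as in
Lemma~\ref{lem:structure}, and let $E_0$ be given by (H3) for $L$, so that
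$|E_0|\le4tn$.

Call an edge of $H$ \emph{clean} if both its ends are in $W$ and it is not in $E_0$.
At most $\delta dn+4tn\le2\delta dn$ edges are not clean, so at most $12\delta n$
vertices are incident with more than $d/3$ of them. Call $u\in V(H)$ \emph{good} if
it is incident with at least $d/2$ clean edges and
\begin{equation}\label{eq:good}
\sum_{v:\,uv\text{ clean}}w_L(uv)\le td .
\end{equation}
By Lemma~\ref{lem:count}, inequality~\eqref{eq:good} fails for at most
$4e(G)/(td)\le4\eps n$ vertices. Hence at least $n/2$ vertices are good. All of them
lie in $W$.

Fix a good vertex $u$. Call $x\in L(u)$ \emph{strong} if $|N_G(x)\cap L(v)|>b$ for
at least $d/4$ clean edges $uv$, and \emph{weak} otherwise. We say that $u$ is
\emph{dead} if both of the following events occur.
\begin{enumerate}
\item[(a)] Every strong $x\in L(u)$ is faulty.
\item[(b)] For every weak $x\in L(u)$ there is a clean edge $uv$ such that all
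vertices of $N_G(x)\cap L(v)$ are faulty.
\end{enumerate}
By~\eqref{eq:good} there are at most $4t/b$ strong vertices, so (a) has probability
at least $n^{-1/200}$. Now let $x\in L(u)$ be weak. Since $L(u)\ne\varnothing$ and
clean edges do not clash, the lists $L(v)$ with $uv$ clean are pairwise disjoint.
For at least $d/4$ of them we have $|N_G(x)\cap L(v)|\le b$. These intersections are
entirely faulty independently of one another, each with probability at least
$d^{-1/2}$. Thus (b) fails with probability at most $2te^{-\sqrt d/4}\le1/2$. Both
events are increasing in the set of faulty vertices, so they are positively
correlated by Harris's inequality~\cite{harris}. It follows that $u$ is dead with
probability at least $n^{-1/200}/2$.

Let $X$ be the number of dead good vertices. Then
$\E X\ge n^{0.995}/4\ge2n^{0.99}$. Whether $u$ is dead depends only on the vertices
in the lists of $u$ and its neighbours, of which there are at most
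$2t(d+1)\le d^2$. By the bound on the loads, each vertex of $G$ is relevant in this
way for at most $(d+1)n^{1/25}$ choices of $u$. So each of the events counted by $X$
is independent of all but at most $2d^3n^{1/25}\le2n^{0.07}$ of these events, and
$\Var X\le2n^{0.07}\E X$. By Chebyshev's inequality,
\[
\Pr[X\le n^{0.99}]\le\frac{8n^{0.07}}{\E X}\le n^{-0.9}.
\]

It remains to show that $X\le n^{0.99}$ whenever there is an embedding $\phi$ of $H$
into $G_p$. Let $U=\{v\in W:\phi(v)\notin L(v)\}$, and let $u\notin U$ be a dead
good vertex. Then $x=\phi(u)$ is a healthy vertex of $L(u)$, so it is weak by (a).
Let $uv$ be the clean edge given by (b). As $\phi(v)$ is a healthy neighbour of $x$,
it does not belong to $L(v)$, and so $v\in U$. Thus every dead good vertex lies in
$U$ or has a neighbour in $U$. We have $|U|\le2|Z|$ by Lemma~\ref{lem:structure},
and $|Z|\le2e(G)n^{-1/25}\le2\eps^2d^2n^{24/25}$. Therefore
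\[
X\le(d+1)|U|\le d^3n^{24/25}\le n^{0.99},
\]
as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:randomupper}}

As in~\cite{ynu}, we split the target into blocks and embed each block into a
somewhat larger pool of host vertices. Our blocks have size only $O(\log d)$, so a
pool is not very reliable, and each block is given $O(\log n/\log d)$ pools arranged
in levels. By Lemma~\ref{lem:lipschitz}, adjacent blocks can be kept on equal or
consecutive levels, so only such levels have to be joined. Few blocks reach the
higher levels, which allows the pools there to be shared.

\begin{proof}[Proof of Lemma~\ref{lem:randomupper}]
Let $b=\lceil K\log d\rceil$, $R=bd$ and $q=(8R)^{-6}$, where $K$ is an absolute
constant large enough that $e^{-b/4}\le q/2$ for all $d\ge2$. Partition $V(H)$ into
$\nu=\lceil n/b\rceil$ blocks of size at most $b$. Let $Q$ be the graph on the
blocks in which two distinct blocks are adjacent if $H$ has an edge between them,
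so that $\Delta(Q)\le R$. Let $J$ be the largest integer with $2\nu q^{J/3}\ge1$,
and note that $J+1=O(\log n/\log d)$.

\smallskip
\emph{The host.} The vertex set of $G$ is a disjoint union of \emph{pools} of size
$s=\lceil2b/(1-p)\rceil$. We assign a pool $P(U,j)$ to every site $(U,j)$ with
$j\le J$. If $j\le5$, the site gets a pool of its own. For each $6\le j\le J$ we
create $\lceil4\nu q^{j/3-1}\rceil$ new pools, and each site of level $j$ chooses
one of them uniformly and independently at random. There are $O(\nu+J)$ pools, so
$v(G)=O(s(\nu+J))=O(n)$.

Whenever an edge of $H$ has its ends in blocks $U$ and $U'$, possibly with $U=U'$,
and $0\le j,j'\le J$ satisfy $|j-j'|\le1$, we join every vertex of $P(U,j)$ to every
other vertex of $P(U',j')$. This gives
\[
e(G)\le3(J+1)s^2e(H)=O(e(H)\log n\log d).
\]
We bound the probability of failure over both the choice of pools and the faults.
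Some fixed choice of pools then satisfies the same bound.

\smallskip
\emph{The embedding procedure.} To \emph{examine} a site, we reveal its pool and the
faults in this pool. We \emph{reject} the site if its pool is also the pool of a
site examined earlier, or if it has fewer than $b$ healthy vertices. Otherwise we
\emph{accept} the site.

Start with $g(U)=0$ for all blocks $U$, and examine the sites of level $0$ one at a
time. Then, while there is a block $U$ such that $(U,g(U))$ is rejected or
$g(U')\ge g(U)+2$ for some neighbour $U'$ of $U$, take the first such block,
increase $g(U)$ by one and examine $(U,g(U))$. If this step would make the number of
examined sites of some level $j$ exceed $2\nu q^{j/3}$, we abort instead. In
particular, no site of level greater than $J$ is examined, and the procedure ends.

Suppose that it ends without aborting. Then all sites $(U,g(U))$ are accepted, so
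their pools are distinct and each has at least $b$ healthy vertices. Moreover,
$|g(U)-g(U')|\le1$ for adjacent blocks. Mapping each block $U$ injectively to healthy
vertices of $P(U,g(U))$ gives an embedding of $H$ into $G_p$.

\smallskip
\emph{The probability of aborting.} Condition on the history before a site of level
$j$ is examined. Its pool has been seen before with probability $0$ if $j\le5$, and
with probability at most $2\nu q^{j/3}/(4\nu q^{j/3-1})=q/2$ if $j\ge6$. In a pool
not seen before, the number of healthy vertices is binomial with mean at least $2b$.
By Chernoff's bound it is less than $b$ with probability at most $e^{-b/4}\le q/2$.
So the site is rejected with conditional probability at most $q$.

Declare every rejected site closed. Using additional randomness, also declare some
accepted sites closed, so that each examined site is closed with conditional
probability exactly $q$. Finally, close each unexamined site independently with
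probability $q$. All sites are then closed independently with probability $q$. Thus
with probability $1-O(\nu^{-1/5})=1-O((\log n/n)^{1/5})$ there is a function $h$ as
in Lemma~\ref{lem:lipschitz}.

In this event we have $g\le h$ throughout the procedure. Indeed, suppose that
$g\le h$ and $g(U)=h(U)$. Then $(U,g(U))$ is open, hence not rejected, and every
neighbour $U'$ satisfies $g(U')\le h(U')\le g(U)+1$. So the procedure does not try
to increase $g(U)$. Consequently, every site $(U,j)$ which the procedure examines or
tries to examine has $h(U)\ge j$. By Lemma~\ref{lem:lipschitz}\,(iii), the procedure
does not abort.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:worstupper}}

We construct a host of degree $O(d)$ which tolerates most sets of $k$ faults, and
then superimpose $3k$ random copies of it.

\begin{proof}[Proof of Lemma~\ref{lem:worstupper}]
Let $H$ have $n$ vertices and maximum degree at most $d$, and put $N=n+k$. Arrange
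the vertices of $H$ in an array with $k$ columns in which only the top row may be
incomplete, and add a bottom row of $k$ spare vertices. The \emph{successors} of a
vertex are the vertices of the next row lying in the same or an adjacent column. For
$u\in V(H)$ let $S(u)$ consist of $u$ and its successors. Let $G_0$ be the graph on
the array in which distinct vertices $x\in S(u)$ and $y\in S(v)$ are joined whenever
$uv\in E(H)$. The sets $S(u)$ have size at most $4$ and every vertex lies in at most
$4$ of them, so $\Delta(G_0)\le16d$.

Let $F$ be a set of $k$ vertices in distinct rows. We construct, row by row,
vertex-disjoint paths which start at the vertices of $F$, always move to a
successor, and end in the bottom row. The paths started so far move straight down,
unless one of them would enter the vertex of $F$ in the next row, say in column $j$.
In that case fewer than $k$ paths have been started, so some column is free. Let
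$j'$ be a free column closest to $j$. The paths in column $j$ and in the columns
between $j$ and $j'$ then move one column towards $j'$, and the others move straight
down. This leaves column $j$ free for the new path.

Now map every vertex of $H$ lying on a path to the next vertex of that path, and
every other vertex of $H$ to itself. This map is injective, avoids $F$ and sends
each $u$ into $S(u)$. So $G_0-F$ contains $H$.

A uniformly random $k$-set has two vertices in a common row with probability at most
$k^3/N\le N^{-1/2}$. Let $G$ be the union of the images of $G_0$ under $3k$
independent uniformly random permutations of the $N$ vertices. Then
$\Delta(G)\le48kd$, and the expected number of $k$-sets $F$ for which $G-F$ does not
contain $H$ is at most $N^k\cdot N^{-3k/2}<1$.
\end{proof}

\appendix
\section{Appendix}\label{sec:appendix}

It remains to prove Lemmas~\ref{lem:generic} and~\ref{lem:lipschitz}.

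\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Split $n$ vertices into two halves, and let $H$ be the simple graph formed by the
union of $d$ independent uniformly random perfect matchings between them. For
$i\le n/2$, one matching contains $i$ prescribed pairs with probability at most
$(n/2-i)!/(n/2)!\le(2e/n)^i$. Summing over the ways of assigning pairs to matchings,
we obtain for every set $F$ of pairs that
\begin{equation}\label{eq:spread}
\Pr[F\subseteq E(H)]\le(6d/n)^{|F|}.
\end{equation}
We show that each of (H1)--(H3) fails with probability less than $1/100$.

\smallskip
\emph{Property (H1).} The $d$ partners of a vertex in the matchings are independent
and uniform. If the vertex has degree at most $d-2$, then two of its partners each
repeat an earlier one, which has probability at most $d^2(2d/n)^2$. So (H1) fails
with probability at most $4d^4/n$.

\smallskip
\emph{Property (H2).} Let $1\le s\le\delta n$ and $j=\lceil ds/100\rceil\ge3s$.
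By~\eqref{eq:spread}, the probability that some set of $s$ vertices spans at least
$j$ edges is at most
\[
\Bigl(\frac{en}s\Bigr)^s\Bigl(\frac{es^2}{2j}\cdot\frac{6d}n\Bigr)^j
\le\Bigl(\frac{en}s\Bigr)^s\Bigl(\frac{1000s}n\Bigr)^{3s}
\le\bigl(10^9e\delta^2\bigr)^s=\Bigl(\frac e{1000}\Bigr)^s .
\]
The sum of these bounds over $s\ge1$ is less than $1/100$.

\smallskip
\emph{Property (H3).} Fix $\tau$, and put $r=2\tau n$ and $\lambda=n^{1/10}$. Up to
renaming the elements, there are at most $(\tau n+1)^{\tau n}\le n^{1.1\tau n}$ list
assignments with lists of size at most $\tau$. Fix one whose loads are at most
$\lambda$. Every list meets at most $\tau\lambda$ lists, so every pair of vertices
clashes with at most $d^2\lambda^2$ pairs.

Suppose that (H3) fails for this assignment, and let $E_1$ be a maximal set of
pairwise non-clashing edges of $H$. More than $r$ edges of $H$ lie outside $E_1$,
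and each of them clashes with an edge of $E_1$. Hence there are disjoint sets
$F,F'\subseteq E(H)$ with $|F|=r$ and $|F'|\le r$ such that every member of $F$
clashes with a member of $F'$. There are at most $(n^2/2)^j/j!$ choices for $F'$ of
size $j$. Given $F'$, the set $F$ is an $r$-subset of a fixed set of at most
$rd^2\lambda^2$ pairs, which leaves at most $(ed^2\lambda^2)^r$ choices.
By~\eqref{eq:spread}, the probability that such $F$ and $F'$ exist is at most
\[
\sum_{j=1}^r\frac{(3dn)^j}{j!}\Bigl(\frac{6ed^3\lambda^2}n\Bigr)^r
\le e^n(3d)^r\Bigl(\frac{6ed^3\lambda^2}n\Bigr)^r
\le\Bigl(\frac{18e^2d^4\lambda^2}n\Bigr)^r
\le n^{-0.7r}=n^{-1.4\tau n}.
\]
Here we used $r\ge n$ and $d^4\lambda^2\le n^{0.24}$. A union bound over the list
assignments and over $\tau$ shows that (H3) fails with probability at most
$\sum_{\tau\ge1}n^{-0.3\tau n}<1/100$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lipschitz}]
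Allow two kinds of steps between sites. An \emph{up-step} goes from a closed site
$(U,j)$ to $(U,j+1)$. A \emph{side-step} goes from any site $(U,j)$ with $j\ge1$ to
$(U',j-1)$, where $UU'\in E(Q)$. A \emph{climb} is a sequence of distinct sites which
starts at level $0$ and proceeds by such steps. By erasing loops, every site which
can be reached from level $0$ by allowed steps is the end of a climb.

For $a\ge1$ let $\mathcal E(U,a)$ be the event that some climb with exactly $a$
up-steps ends at a site with first coordinate $U$. Such a climb has $i\le a$
side-steps. It is determined by the order of its steps and, reading backwards from
$U$, by one of at most $R$ choices for each side-step. So there are at most
$\sum_{i=0}^a2^{a+i}R^i\le(8R)^a$ candidates. Each requires $a$ distinct sites to be
closed, and hence
\[
\Pr[\mathcal E(U,a)]\le(8Rq)^a\le q^{a/2}.
\]

Let $X_a$ be the number of $U$ for which $\mathcal E(U,a)$ holds, so that
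$\E X_a\le\nu q^{a/2}$. The events $\mathcal E(U,a)$ and $\mathcal E(U',a)$ are
independent unless $U$ and $U'$ are at distance at most $2a$ in $Q$. A ball of
radius $2a$ has at most $R^{3a}\le q^{-a/2}$ vertices, so
$\Var X_a\le q^{-a/2}\,\E X_a\le\nu$. Write $z_a=q^{a/6}$. Markov's and Chebyshev's
inequalities give
\[
\Pr[X_a>\nu z_a^2]\le\min\Bigl\{z_a,\frac4{\nu z_a^4}\Bigr\}.
\]
The numbers $z_a$ form a geometric sequence with ratio at most $1/16$. Using the
first bound when $z_a\le\nu^{-1/5}$ and the second otherwise, we find that with
probability $1-O(\nu^{-1/5})$ we have $X_a\le\nu q^{a/3}$ for all $a\ge1$.

Suppose that this holds. Then $X_a=0$ for all large $a$, so we can define $h(U)$ as
the largest $j$ such that $(U,j)$ is the end of a climb. If $(U,h(U))$ were closed,
an up-step would reach a higher level, which proves (i). If $h(U)\ge1$, a side-step
shows that $h(U')\ge h(U)-1$ for every neighbour $U'$ of $U$, which proves (ii).
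Finally, (iii) is trivial for $j=0$. For $j\ge1$, a climb ending at level at least
$j$ has at least $j$ up-steps, so
\[
|\{U:h(U)\ge j\}|\le\sum_{a\ge j}X_a\le2\nu q^{j/3}.\qedhere
\]
\end{proof}

\end{document}
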